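\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\inv}{inv}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{A short proof of the dijoin theorem\\ for even inversion number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{inversion number} $\inv(D)$ of an oriented graph $D$ is the least number of steps that make $D$ acyclic, where one step reverses all arcs inside a set of vertices. The \emph{dijoin} $L\Rightarrow R$ consists of disjoint copies of $L$ and $R$ together with all arcs from $L$ to $R$. Wang, Yang and Lu proved that $\inv(L\Rightarrow R)=\inv(R\Rightarrow L)=1+\inv(R)$ whenever $\inv(L)=1$ and $\inv(R)$ is even. We give a short, self-contained proof of this theorem. It consists of two explicit substitutions of vectors over $\F$, and needs no matrix factorization, no induction and no reduction to tournaments. The same substitutions also give their results on odd inversion number and on iterated dijoins.
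\end{abstract}

\section{Introduction}

All digraphs here are finite oriented graphs: they have no loops, and two vertices are joined by at most one arc. To \emph{invert} a set $X\subseteq V(D)$ is to reverse each arc of $D$ whose two ends lie in $X$. A \emph{$k$-decycling family} of $D$ is a list of $k$ subsets of $V(D)$, possibly empty or repeated, whose successive inversion leaves no directed cycle. The least $k$ for which such a list exists is the \emph{inversion number} $\inv(D)$. This parameter goes back to Belkhechine et al.\ \cite{BBBP}.

The \emph{dijoin} $L\Rightarrow R$ is formed from disjoint copies of $L$ and $R$ by adding an arc from each vertex of $L$ to each vertex of $R$. Its study began with the following conjecture.

\begin{conjecture}[Bang-Jensen et al.\ \cite{BSH}]\label{conj}
The equality $\inv(L\Rightarrow R)=\inv(L)+\inv(R)$ holds for all oriented graphs $L$ and $R$.
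\end{conjecture}

Alon et al.\ \cite{APSSW} and Aubian et al.\ \cite{AHH} found counterexamples, and those of \cite{AHH} allow one side to have any odd inversion number $k\ge3$. Behague and Cromwell \cite{BC} and Williams \cite{W} have recently shown that the equality fails even asymptotically. In the positive direction, Wang, Yang and Lu proved the following theorem, which refuted conjectures of \cite{APSSW,AHH} on the range of the counterexamples. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[Wang et al.\ {\cite[Theorem 1.5]{WYL}}]\label{main}
If $\inv(L)=1$ and $\inv(R)=k$, where $k\ge2$ is even, then
\[
\inv(L\Rightarrow R)=\inv(R\Rightarrow L)=k+1.
\]
\end{theorem}

The proof in \cite{WYL} first treats the directed triangle $L=\overrightarrow{C_3}$. It combines a factorization theorem for symmetric matrices over $\F$, proved by induction, with a rank reduction in three cases. Further lemmas then pass to general $L$. A second approach uses the tournament minimum rank of Behague et al.\ \cite{BJMO}. Behague and Gaudart-Wifling \cite[Lemma 3.2]{BG} bound this rank for a dijoin by eliminating a nonsingular $2\times2$ principal block of a matrix. They quote \cite{WYL} for Theorem~\ref{main}, but their elimination also works with a $1\times1$ block, and this gives the shortest route that we know from earlier methods. That route still extends the graphs to tournaments, and it still needs a factorization theorem \cite[Theorem 4.6]{BPR} to turn a matrix of small rank into a short decycling family.

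Our proof works with the decycling family throughout. Any one reversed arc of $L$ supplies a substitution that moves the characteristic vectors of $R$ into a hyperplane. A second substitution then removes one coordinate.

The two substitutions also give the other dijoin theorems of \cite{WYL}. Call a decycling family \emph{even} if each vertex lies in an even number of its sets. As in \cite{BG}, call $D$ \emph{overfull} if $\inv(\overrightarrow{C_3}\Rightarrow D)=\inv(D)$. Write $[D_1,\dots,D_t]$ for the iterated dijoin $D_1\Rightarrow\dots\Rightarrow D_t$.

\begin{theorem}[Wang et al.\ {\cite[Theorem 1.8, Lemmas 2.6 and 2.7]{WYL}}]\label{odd}
If $\inv(L)=1$ and $\inv(R)=k$, then the following are equivalent:
\begin{enumerate}
\item[(1)] $\inv(L\Rightarrow R)=k$;
\item[(2)] $\inv(R\Rightarrow L)=k$;
\item[(3)] $k$ is odd and $R$ has an even $k$-decycling family.
\end{enumerate}
Since {\rm(3)} does not involve $L$, each condition holds exactly when $R$ is overfull.
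\end{theorem}

\begin{theorem}[Wang et al.\ {\cite[Theorem 1.9 and Corollary 1.10]{WYL}}]\label{join}
Let $t\ge2$ and $1\le j\le t$. If $\inv(D_j)=k$ and $\inv(D_i)=1$ for all $i\ne j$, then
\[
\inv([D_1,\dots,D_t])=
\begin{cases}
k+t-2 & \text{if $D_j$ is overfull,}\\
k+t-1 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

We use the standard encoding of inversions by vectors. Given sets $X_1,\dots,X_k$, the \emph{characteristic vector} of a vertex $x$ is $\bx=(x_1,\dots,x_k)\in\F^k$, where $x_i=1$ exactly when $x\in X_i$. Every assignment of vectors in $\F^k$ to the vertices arises in this way. After all $k$ inversions, an arc with ends $x$ and $y$ is reversed if and only if $\bx\cdot\by=\sum_i x_iy_i$ equals $1$ in $\F$. We write $\one$ for the all-ones vector and put $\bu^\perp=\{\bx\in\F^k:\bx\cdot\bu=0\}$. The \emph{weight} of a vector is its number of ones.

A decycling family of $L\Rightarrow R$ restricts to one of $R$, and decycling families of $L$ and $R$ together form one of $L\Rightarrow R$. Also, reversing all arcs commutes with inversions and preserves acyclicity. This gives the following.

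\begin{observation}\label{obs}
For all oriented graphs $L$ and $R$,
\[
\inv(R)\le\inv(L\Rightarrow R)\le\inv(L)+\inv(R).
\]
The graph $D^-$ obtained by reversing every arc of $D$ has the same decycling families as $D$, and $(R\Rightarrow L)^-=L^-\Rightarrow R^-$.
\end{observation}

Both of our lemmas have antecedents. The idea of cutting $R$ at the positions of vertices of $L$, and adding a fixed vector on one piece, is from \cite[Lemma 2.4]{WYL}. A cut at two vertices is used in \cite[Lemma 3.2]{BG}. What Lemma~\ref{shift} adds is a choice of vector and piece that works for every reversed arc of $L$, with no case distinction. The statement of Lemma~\ref{drop} is classical linear algebra. Its proof is a variant of Lempel's column reduction \cite{Lem}, and for $\bu=\one$ it is essentially the argument of Buchanan et al.\ \cite[Lemma 4.9]{BPR}. No result from these papers is assumed below.

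Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}. Section~\ref{sec:more} derives Theorems~\ref{odd} and~\ref{join}.

\section{Proofs of Theorems~\ref{main} to~\ref{join}}

\subsection{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{lemma}\label{shift}
Suppose that $L$ has a directed cycle and that $L\Rightarrow R$ has a $k$-decycling family. Then there is a nonzero $\bu\in\F^k$ such that $R$ has a $k$-decycling family with all characteristic vectors in $\bu^\perp$.
\end{lemma}

\begin{proof}
Order the vertices of $L\Rightarrow R$ so that every arc points forward after the inversions. As $L$ has a directed cycle, some arc of $L$ is reversed. Call its ends $u$ and $v$, with $u<v$. Then $\bu\cdot\bv=1$, so $\bu\ne\zero$. Split $V(R)$ into three possibly empty sets with
\[
P<u<Q<v<S.
\]
For $x\in V(R)$, the arc from $u$ to $x$ is reversed exactly when $x<u$, and likewise for $v$. Hence
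\[
\bx\cdot\bu=1\iff x\in P,\qquad\qquad \bx\cdot\bv=1\iff x\in P\cup Q.
\]
Give the vertices of $R$ the new vectors
\[
\bx'=\bx+\bv\quad(x\in P),\qquad\qquad \bx'=\bx\quad(x\in Q\cup S).
\]
They all lie in $\bu^\perp$. Scalar products within $Q\cup S$ are unchanged, and for $x\in P$ we have
\[
\bx'\cdot\by'=\bx\cdot\by+
\begin{cases}
\bv\cdot\bv & \text{if } y\in P,\\
1 & \text{if } y\in Q,\\
0 & \text{if } y\in S.
\end{cases}
\]
Compared with the old family, the new one therefore turns round all arcs between $P$ and $Q$, either all or none of the arcs inside $P$, and no other arc of $R$. All arcs now point forward in the order $Q,P,S$, where $P$ is read backwards if $\bv\cdot\bv=1$. So the new family is decycling.
\end{proof}

\begin{lemma}\label{drop}
Let $\bu\in\F^k$ be nonzero, and suppose that $k$ is even or $\bu\ne\one$. Then there is a map $\bx\mapsto\bx^*$ from $\bu^\perp$ to $\F^{k-1}$ with $\bx^*\cdot\by^*=\bx\cdot\by$ for all $\bx,\by\in\bu^\perp$.
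\end{lemma}

\begin{proof}
If $\bu$ has even weight, choose $i$ with $u_i=1$. If $\bu$ has odd weight, then $\bu\neq\one$ under either hypothesis, and we choose $i$ with $u_i=0$. Thus $\sum_{j\ne i}u_j=1$. Define
\[
\bx^*=(x_j+x_iu_j)_{j\ne i}.
\]
For $\bx\in\bu^\perp$ we have $\sum_{j\ne i}x_ju_j=x_iu_i$. So for $\bx,\by\in\bu^\perp$,
\[
\bx^*\cdot\by^*
=\sum_{j\ne i}x_jy_j+y_i(x_iu_i)+x_i(y_iu_i)+x_iy_i\sum_{j\ne i}u_j
=\bx\cdot\by.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
By Observation~\ref{obs}, $\inv(L\Rightarrow R)$ is $k$ or $k+1$. Suppose that it is $k$. Lemma~\ref{shift} gives a $k$-decycling family of $R$ with all vectors in $\bu^\perp$, for some $\bu\neq\zero$. Since $k$ is even, Lemma~\ref{drop} replaces these by vectors in $\F^{k-1}$ with the same scalar products. They define a $(k-1)$-decycling family of $R$, contrary to $\inv(R)=k$. Hence $\inv(L\Rightarrow R)=k+1$. Applying this to $L^-$ and $R^-$ gives $\inv(R\Rightarrow L)=k+1$.
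\end{proof}

\subsection{Proofs of Theorems~\ref{odd} and~\ref{join}}\label{sec:more}

Since $\bx\cdot\one=\bx\cdot\bx$, a family is even exactly when its vectors lie in $\one^\perp$, or equivalently when $\bx\cdot\bx=0$ for every vertex $x$.

\begin{proof}[\textbf{Proof of Theorem~\ref{odd}}]
Condition (3) is the same for $R$ and $R^-$. By Observation~\ref{obs}, it is therefore enough to show that (1) and (3) are equivalent.

Assume (1), and take $\bu$ and the family of $R$ given by Lemma~\ref{shift}. Lemma~\ref{drop} cannot apply, since it would give $\inv(R)\le k-1$. So $k$ is odd and $\bu=\one$, which gives (3).

Assume (3). We use the construction of \cite{AHH,WYL}. Let $Y$ be a set whose inversion makes $L$ acyclic. Extend the even family of $R$ by assigning $\one$ to the vertices of $Y$ and $\zero$ to the other vertices of $L$. As $k$ is odd, $\one\cdot\one=1$, so the effect on $L$ is to invert $Y$. As the family of $R$ is even, no arc from $L$ to $R$ is reversed. Thus $\inv(L\Rightarrow R)\le k$, and (1) follows from Observation~\ref{obs}.
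\end{proof}

\begin{lemma}\label{notover}
If $\inv(L)=1$, then neither $L\Rightarrow R$ nor $R\Rightarrow L$ is overfull.
\end{lemma}

\begin{proof}
By Theorem~\ref{odd}, being overfull is unaffected by reversing all arcs, so we need only consider $L\Rightarrow R$. Suppose that it is overfull. Then $m=\inv(L\Rightarrow R)$ is odd and $L\Rightarrow R$ has an even $m$-decycling family. Apply the construction in Lemma~\ref{shift} to this family. The nonzero vector $\bu$ and all the new vectors $\bx'$ have even weight. In particular, $m\ge3$ and $\bu\ne\one$.

Lemma~\ref{drop} now gives an $(m-1)$-decycling family of $R$. It is still even, because the products $\bx'\cdot\bx'$ are preserved. Since $m-1$ is even, Lemma~\ref{drop} applies again, with the vector $\one\in\F^{m-1}$, and gives $\inv(R)\le m-2$. This contradicts $m\le1+\inv(R)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{join}}]
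Build $[D_1,\dots,D_t]$ from $D_j$ by attaching the other $t-1$ graphs one at a time, on the left or on the right. By Observation~\ref{obs} and Theorem~\ref{odd}, a step leaves the inversion number unchanged if the current graph is overfull, and raises it by one otherwise. By Lemma~\ref{notover}, the current graph can be overfull only at the first step.
\end{proof}

\end{document}
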